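\documentclass[prl,twocolumn,notitlepage,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Rf}{R^{\flat}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Measuring the Lyapunov Exponent with Braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The trajectories of $n$ particles in a planar flow form a braid, which the Burau representation turns into a product of matrices. Simulations have suggested that the growth rate of this product is proportional to the Lyapunov exponent of the flow. We prove an exact law of this kind, with the largest growth rate replaced by the sum of the positive ones. For every smooth, time-periodic, incompressible flow in a disk, this sum divided by $n$ tends to one eighth of the mean Lyapunov exponent. At a general Burau parameter $e^{2\pi\ii\theta}$ the constant is $\theta(1-\theta)/2$. Neither ergodicity nor hyperbolicity is assumed. It follows that the original braiding exponent is asymptotically at least a quarter of the mean Lyapunov exponent.
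\end{abstract}

\maketitle

Rods that move through a two-dimensional fluid trace out a braid, and Boyland, Aref, and Stremler~\cite{BAS} showed that this braid alone can force material lines to grow exponentially. Passive particles also trace out braids~\cite{GP}, and Thiffeault~\cite{T05} made them into a diagnostic of chaos. He multiplied the Burau matrices of the successive crossings of $n$ trajectories, and called the growth rate of the largest eigenvalue the braiding exponent. In simulations of the blinking vortex flow it varied almost linearly with the Lyapunov exponent. That relation was left without a proof or a formula for the slope.

Other work has tied braids mainly to topological entropy. Burau matrices bound the entropy of a braid from below~\cite{Kolev,BB}, and the stretching of loops gives better numerical estimates~\cite{T10,BT}. Suitably chosen periodic orbits recover the whole topological entropy~\cite{AM,Meiwes}. Averages of braid signatures over random orbits give further invariants of area-preserving maps~\cite{GG}. None of these results yields the Lyapunov exponent.

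In this letter we show that the Burau matrices of many random trajectories determine the mean Lyapunov exponent exactly, provided all their growing directions are counted. The closest earlier results are the formulas of Kontsevich, Forni, and Eskin--Kontsevich--Zorich~\cite{Kon,Forni,EKZ} for sums of exponents of the Teichm\"uller flow. From them we take the idea of following the volume of an isotropic subspace. They rely on an action of $\mathrm{SL}(2,\mathbb R)$, which a fluid flow does not have. In its place we slide particles along unstable manifolds, over distances comparable to their spacing.

Let $f$ be the time-one map of a $C^\infty$ incompressible flow of period one in a closed disk. Let $\Omega$ be an invariant set of positive area $|\Omega|$, such as the whole disk or one chaotic region, and let $\mu$ be normalized area on $\Omega$. Write $\chi(x)\ge0$ for the larger Lyapunov exponent at $x$, and $\bar\chi=\int\chi\dd\mu$. By Pesin's formula~\cite{Pesin}, $\bar\chi$ is the metric entropy of $\mu$.

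Choose $X=(x_1,\dots,x_n)$ with independent entries of law $\mu$. Record crossings along a fixed axis, and let $\Sigma_t$ be the product of their reduced Burau matrices up to time $t$, at the parameter $e^{2\pi\ii\theta}$ with $0<\theta<1$. The matrices of Ref.~\cite{T05} are the case $\theta=1/2$. The projected separation of two particles has bounded density and bounded speed, so the mean number of crossings per period is finite. Oseledec's theorem~\cite{Os} therefore gives exponents $\lambda_1\ge\dots\ge\lambda_{n-1}$ for $\Sigma_t$, which may depend on $X$. We define the \emph{total braiding exponent} and a constant $\kappa$ by
\[
\Lambda_n=\sum_i\max(\lambda_i,0),\qquad \kappa=\tfrac12\,\theta(1-\theta).
\]

\emph{Theorem. For every such flow, $\Omega$, and $\theta$,}
\begin{equation}
\lim_{n\to\infty}\E\,\Bigl|\frac{\Lambda_n}{n}-\kappa\bar\chi\Bigr|=0 .
\label{eq:main}
\end{equation}
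\emph{In particular, $\Lambda_n/n\to\bar\chi/8$ in mean for the matrices of Ref.~\cite{T05}.}

The proof expresses $\Lambda_n$ as the growth rate of a determinant of contour integrals. The derivatives of this determinant are encoded in a rational function $R$, whose local average we compute and then integrate along the motion. Complex conjugation exchanges $\theta$ and $1-\theta$, so we assume $\theta\le1/2$. Throughout, $n$ is large and $C$ denotes absolute constants.

We first recall the analytic form of the Burau representation~\cite{DM,McM}. Identify the plane with $\mathbb C$ and put $P(z)=\prod_j(z-x_j)$. A \emph{twisted} form is a multivalued $1$-form with the monodromy of $P^{-\theta}$. Such forms are integrated over twisted cycles, whose homology has dimension $n-1$. The Burau matrices describe how moving particles carry these cycles along. If $n\theta$ is an integer we divide by the loop around infinity, which discards one zero exponent.

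The resulting space $H$ has an invariant nondegenerate Hermitian form. It is dual to the form $\langle\alpha,\beta\rangle=\frac{\ii}{2}\int\alpha\wedge\bar\beta$ on classes of closed square-integrable twisted forms. The latter has signature $(p,q)$, where
\[
p=\lceil n\theta\rceil-1\;\le\;q=\lceil n(1-\theta)\rceil-1,
\]
and the holomorphic forms $z^bP^{-\theta}\dd z$, $0\le b<p$, span a maximal positive subspace. The invariant form makes the exponents symmetric about zero. It is thus immaterial whether the matrices are taken to act on cycles or on forms.

By a \emph{frame} $L$ we mean a basis of a $p$-dimensional subspace of $H$ on which the Hermitian form vanishes. The forms with zero periods on $L$ make up the orthogonal complement of a $p$-dimensional isotropic subspace. A positive vector in that complement would extend the subspace to a nonnegative one of dimension $p+1$, which is impossible. Hence
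\begin{equation}
\alpha\text{ has zero periods on }L\;\Longrightarrow\;\langle\alpha,\alpha\rangle\le0 .
\label{eq:neg}
\end{equation}
In particular, the $p\times p$ matrix $A$ of periods of $z^bP^{-\theta}\dd z$ on $L$ is invertible. Set
\[
\tau=\det A\;\prod_{i<j}(x_i-x_j)^{\theta^2},\qquad \Psi=\log|\tau| .
\]
When the particles move and carry $L$ with them, $\tau$ is locally holomorphic in their positions. For $\theta=1/2$ it is the Bergman tau function of a hyperelliptic curve~\cite{KK}.

The volume of a generic frame grows at the rate $\Lambda_n$. Indeed, the contracting Oseledec space is isotropic, of some dimension $k\le p$, and its orthogonal complement consists of the vectors with nonpositive exponent. A generic frame pairs with the contracting space with rank $k$. Its span then contains no contracting vector and projects onto all $k$ expanding directions.

For fixed $X$ the isotropic subspaces form a compact set, so $\Psi$ differs from the logarithm of the volume by at most a finite function of $X$. The law of $X$ is stationary. Therefore, if $\Psi_t$ is the value of $\Psi$ after the flow has carried a generic frame for $t$ periods,
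\begin{equation}
(\Psi_t-\Psi_0)/t\longrightarrow\Lambda_n\quad\text{in probability.}
\label{eq:growth}
\end{equation}

Next we assemble the derivatives $c_j=\partial\log\tau/\partial x_j$ into one function, as is done for twist fields in conformal field theory~\cite{DFMS,Zam}. We claim that
\begin{equation}
R(w)=\sum_j\Bigl[\frac{\kappa}{(w-x_j)^2}-\frac{c_j}{w-x_j}\Bigr]
\label{eq:R}
\end{equation}
satisfies, for every frame,
\begin{equation}
|R(w)|\le d(w)^{-2},\qquad d(w)=\min_j|w-x_j| .
\label{eq:bound}
\end{equation}

To prove this, let $\Pi\varphi$ denote the polynomial of degree less than $p$ for which $(\varphi-\Pi\varphi)P^{-\theta}\dd z$ has zero periods on $L$. Differentiation in $x_j$ multiplies each form by $\theta/(z-x_j)$. So $\partial\log\det A/\partial x_j$ is the trace of $u\mapsto\theta\,\Pi[u/(z-x_j)]$ on polynomials of degree less than $p$. Writing $u=[u-u(x_j)]+u(x_j)$ splits this operator into a nilpotent part and a part of rank one. With $\pi_j=\Pi[1/(z-x_j)]$ we obtain
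\begin{equation}
c_j=\theta\,\pi_j(x_j)+\theta^2\sum_{k\ne j}\frac1{x_j-x_k}.
\label{eq:c}
\end{equation}
Now consider
\begin{align*}
\varphi_w(z)&=\frac{P(w)+\theta P'(w)(z-w)}{(z-w)^2},\\
\alpha_w&=P(w)^{\theta-1}\,(\varphi_w-\Pi\varphi_w)\,P(z)^{-\theta}\dd z .
\end{align*}
With $g=P'/P$, expansion at $z=w$ gives
\begin{align*}
\alpha_w&=\bigl[(z-w)^{-2}+\tilde R(w)+O(z-w)\bigr]\dd z,\\
\tilde R(w)&=-\tfrac12\theta^2g(w)^2-\tfrac12\theta g'(w)-(\Pi\varphi_w)(w)/P(w).
\end{align*}
There is no residue at $w$, so the periods are well defined. The cycles can be kept away from any given point, so $\Pi\varphi_w$ is entire in $w$. At $w=x_j$ it equals $\theta P'(x_j)\pi_j$. By~\eqref{eq:c}, $\tilde R$ has the same poles and principal parts as $R$.

We bound $\tilde R$ by the argument of Gronwall's area theorem~\cite{Duren}. For $\zeta=z-w$ in a disk of radius $r<d(w)$, write $\alpha_w=\mathrm{d}(-1/\zeta+\sum_{k\ge1}a_k\zeta^k)$, where $a_1=\tilde R(w)$. Inside this disk replace $1/\zeta$ by $\bar\zeta/r^2$, which agrees with it on the boundary. The new form is closed and square integrable, and still has zero periods on $L$. The exterior of the disk contributes a nonnegative amount to its Hermitian square, so~\eqref{eq:neg} gives
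\[
\pi\sum_k k|a_k|^2r^{2k}-\pi r^{-2}\le0 .
\]
Thus $|\tilde R|\le d^{-2}$. In particular $\tilde R$ vanishes at infinity, so $\tilde R=R$, and~\eqref{eq:bound} follows.

By~\eqref{eq:neg}, $\alpha_w$ is the only holomorphic twisted form with its polar part at $w$ that is square integrable elsewhere and has zero periods on $L$. Hence $R\dd w^2$ is invariant under translations, rotations, and dilations.

The double poles of $R$ are not integrable, so we subtract those within a radius $r$ of the point of observation:
\[
\Rf(w)=R(w)-\kappa\sum_{|x_j-w|<r}(w-x_j)^{-2}.
\]
Choose units in which $r=1$, and number the particles so that their distances from $w$ are $d_1\le d_2\le\cdots$. Then
\begin{equation}
|\Rf(w)|\le C\prod_{d_j<1}(1+1/d_j).
\label{eq:prod}
\end{equation}
For $d_1\ge1$ this is~\eqref{eq:bound}. Otherwise it suffices to show that $|R(w)-\kappa(w-x_1)^{-2}|\le C/(d_1d_2)$, since each further subtracted term is at most $1/(d_1d_j)$. If $d_1\ge d_2/4$, use~\eqref{eq:bound} again. If $d_1<d_2/4$, apply the maximum principle to $(z-x_1)[R(z)-\kappa(z-x_1)^{-2}]$ on the disk of radius $3d_2/8$ about $x_1$. On its boundary this function is at most $3/d_2$, by~\eqref{eq:bound}.

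Suppose the particles near $w$ are independent or Poisson, with intensity at most $2$. Then the $3/2$ moment of the product in~\eqref{eq:prod} is at most $\exp[2\int_{|z|<1}(1+1/|z|)^{3/2}\dd A]$. However the frame depends on the particles, we therefore have
\begin{equation}
\E\,|\Rf(w)|^{3/2}\le C .
\label{eq:moment}
\end{equation}

We come to the central step, which is to compute the mean of $\Rf$ when the frame is unaffected by horizontal sliding. Take $r=1$, $K\ge2$, $W=K^9$, and the window
\[
Q=\{\xi+\ii\eta:\ |\xi|\le W,\ |\eta|\le7K\}.
\]

\emph{Lemma. Let the particles in $Q$ form a Poisson process of unit intensity. Let $\mathcal G$ be a $\sigma$-algebra that fixes their heights $\eta_j$ and the positions of all other particles. Suppose that, given $\mathcal G$, the abscissae $\xi_j$ are independent and uniform, and the frames for different abscissae are obtained from one another by sliding the particles horizontally. Then every $\mathcal G$-measurable $\omega$ with $|\omega|\le1$ satisfies}
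\begin{equation}
\bigl|\E\bigl[\omega\,(\Rf(0)-\pi\kappa)\bigr]\bigr|\le CK^{-1/2}.
\label{eq:local}
\end{equation}

The idea is to make the two halves of the window slip past each other by a complex amount. Let $\psi$ be a product of functions of $\xi$ and of $\eta$ that equal $1$ on $[-3K,3K]$ and fall linearly to $0$ at the edges of $Q$. Put $\psi=0$ outside $Q$. For $\sigma$ in the rectangle $|\re\sigma|\le K$, $0\le\im\sigma\le K$, move the particles to
\[
x_j(\sigma)=x_j+\sigma\,\mathrm{sgn}(\eta_j)\,\psi(x_j),
\]
carrying the frame along. No particle moves toward the real axis. Particles on the same side of it cannot collide, because $\sigma\psi$ has Lipschitz constant at most $1/2$. So the value $R_\sigma$ of $R$ at the origin is holomorphic in $\sigma$. Write $\Rf_\sigma$ for the corresponding value of $\Rf$. We make three estimates.

First, Cauchy's theorem replaces the integral of $R_\sigma$ along the bottom of the rectangle by its integral along the other three sides. A particle with $\psi=1$ is at distance at least $\im\sigma$ from the origin, and any other particle is at distance at least $K$. By~\eqref{eq:bound}, the top contributes at most $2/K$, and the part of each vertical side with $\im\sigma\ge1$ contributes at most $1$. For $y=\im\sigma<1$,
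\[
\E|R_\sigma|\le1+\int_{y<|z|<1}\frac{\dd A}{|z|^2}=1+2\pi\log\frac1y ,
\]
which is integrable in $y$. Hence
\begin{equation}
\E\,\Bigl|\int_{-K}^KR_\sigma\dd\sigma\Bigr|\le C .
\label{eq:one}
\end{equation}

Second, we integrate the subtracted poles. A particle at $x=\xi+\ii\eta$ contributes $\kappa I(x)$, where $I(x)$ is the integral of $\zeta^{-2}$ over the part of the segment $[x-K,x+K]$ in the unit disk. This vanishes unless $|\eta|<1$ and $|\xi|<K+1$. For $|\xi|\le K-1$ the whole chord is covered, and $I=-2\sqrt{1-\eta^2}$. The sum of these terms over the Poisson process has mean $-2\pi(K-1)$ and variance at most $CK$. In the two remaining end boxes, $|I|\le2+|x-K|^{-1}+|x+K|^{-1}$, whose integral is bounded. Together with~\eqref{eq:one} this gives
\begin{equation}
\E\,\Bigl|\frac1{2K}\int_{-K}^K\Rf_\sigma\dd\sigma-\pi\kappa\Bigr|\le CK^{-1/2}.
\label{eq:two}
\end{equation}

Third, a real slip hardly changes the law of the particles, as in proofs of the Mermin--Wagner theorem~\cite{FP}. For real $\sigma$ the motion is a horizontal sliding. Given $\mathcal G$, the value $\Rf_\sigma$ is thus the same function of the new abscissae as $\Rf_0$ is of the old ones.

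The relative entropy of one new abscissa with respect to the uniform law is the average over $\xi$ of $-\log(1\pm\sigma\partial_\xi\psi)$. Since $\partial_\xi\psi$ averages to zero and $|\sigma\partial_\xi\psi|\le1/4$, this is at most $K^2/(W-3K)^2$. The window holds $28KW$ particles on average, so the total relative entropy has mean at most $CK^{-6}$. By Pinsker's inequality the two joint laws of $\mathcal G$ and the abscissae are within $CK^{-3}$ in total variation. In the unit disk the slipped particles are still Poisson, so~\eqref{eq:moment} applies to both laws. H\"older's inequality gives $|\E[\omega(\Rf_\sigma-\Rf_0)]|\le C/K$. Averaging over $\sigma$ and using~\eqref{eq:two} proves the Lemma.

We now return to the flow, where unstable manifolds play the part of the horizontal lines. Split $\Omega$ into $\Omega_+=\{\chi>0\}$ and $\Omega_0=\{\chi=0\}$. On $\Omega_+$ let $e^u$ be a unit vector in the unstable direction. We use the standard measurable partition $\mathcal P$ of Refs.~\cite{LS,LY}, constructed on each of the countably many ergodic components of $\Omega_+$~\cite{Pesin}. It has the following properties almost everywhere:
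\begin{itemize}
\item The atom of $x$ lies in the unstable manifold of $x$ and contains an arc around $x$.
\item The atom of $fx$ determines the atom of $x$.
\item The conditional measures of $\mu$ on atoms have positive densities with respect to arc length, with locally Lipschitz logarithms.
\end{itemize}
On $\Omega_0$ we take the atoms to be points, and these particles never slide. Almost surely no particle lies on the unstable manifold of another. These manifolds are then disjoint immersed lines, so sliding particles along them transports a frame unambiguously.

Draw a second configuration $X'$ from the same atoms as $X$, conditionally independently. Choose a frame $L'$ for $X'$ whose span has a smooth positive density, and slide it to $X$. The resulting frame is almost surely generic, so~\eqref{eq:growth} holds.

Let $\mathcal F_t$ be generated by $X'$, $L'$, and the atoms of the particles at the integer time $t$. Given $\mathcal F_t$, the particles are independent and follow the conditional measures on their atoms. Their frame is obtained by sliding from the $\mathcal F_t$-measurable pair $(f^tX',f^tL')$. Finally, set
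\[
\omega=\mathrm{sgn}(\Lambda_n-n\kappa\bar\chi).
\]
This function of $X$ is invariant. It is $\mathcal F_t$-measurable by Hopf's argument: backward time averages of continuous functions generate the invariant functions, and are constant along unstable manifolds.

Fix an integer $T\ge1$. To compute $\Psi_{t+T}-\Psi_t$ we join the identity to $f^T$ by a path of small distortion, which will control the contribution of $\Omega_0$. Extend the velocity field smoothly to the plane with compact support, and let $m$ be the Beltrami coefficient of $f^T$. For $0\le s\le1$ let $F_s(z)=z+O(1/z)$ solve the Beltrami equation with coefficient
\[
m_s=(m/|m|)\tanh(s\operatorname{artanh}|m|).
\]
The maps $F_s$ are diffeomorphisms, smooth in $(s,z)$~\cite{AB,ES}. Since $F_0$ is the identity and $F_1=f^T$, this path carries frames as the flow does, up to a scalar of modulus one. Its velocity $v_s=(\partial_sF_s)\circ F_s^{-1}$ vanishes at infinity, and $\dbar v_s$ has compact support. In the disk, where $f^T$ preserves area,
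\begin{equation}
|\dbar v_s|\circ F_s=\frac{|\partial_sm_s|}{1-|m_s|^2}=\log\|Df^T\| .
\label{eq:speed}
\end{equation}

Let $J_s$ be the Jacobian of $F_s$, and put $\rho_s=1/(|\Omega|\,J_s\circ F_s^{-1})$. The points $y_j=F_s(f^tx_j)$ are independent, with density $\rho_s$ on $F_s\Omega$. We form $R$ for these points, and define $\Rf(z)$ with the radius $r(z)=(n\rho_s(z))^{-1/2}$.

Along the path, $\mathrm{d}\Psi/\mathrm{d}s=\re\sum_jc_jv_s(y_j)$. The Cauchy--Pompeiu formula and its derivative turn~\eqref{eq:R} into
\[
\sum_jc_jv_s(y_j)=\kappa\sum_j\partial v_s(y_j)+\frac1\pi\,\mathrm{p.v.}\!\int R\,\dbar v_s\dd A .
\]
Now $2\re\partial v_s(y_j)$ is the $s$-derivative of $\log J_s(f^tx_j)$, and $J_0=J_1=1$ in the disk. So the first term on the right contributes nothing after integration over $s$.

Replacing $R$ by $\Rf$ changes the integral by $O(n^{-1/2})$ per particle. This is because $\dbar v_s$ is Lipschitz, $(z-y_j)^{-2}$ has zero mean on circles about $y_j$, and the region $|z-y_j|<r(z)$ differs from a disk about $y_j$ only within an annulus of width $O(1/n)$. Hence
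\begin{equation}
\Psi_{t+T}-\Psi_t=\frac1\pi\re\!\int_0^1\!\!\!\int\Rf\,\dbar v_s\dd A\dd s+O(\sqrt n),
\label{eq:incr}
\end{equation}
with a deterministic error bound that depends on $T$ but not on $t$.

It remains to evaluate $u(z)=\E[\omega\Rf(z)]/(n\rho_s(z))$. Let $e_s(F_sx)$ be the unit complex number in the direction of $DF_s\,e^u(x)$. We claim that, for each $s$ and almost every $z$, as $n\to\infty$ and uniformly in $t$,
\begin{subequations}
\begin{align}
|u|&\le C&&\text{everywhere},\label{eq:ua}\\
u&\to0&&\text{off }F_s\Omega,\label{eq:ub}\\
u-\pi\kappa\,\bar e_s^{\,2}\,\E\omega&\to0&&\text{on }F_s\Omega_+ .\label{eq:uc}
\end{align}
\end{subequations}
In units of $r(z)$ the intensity near $z$ is at most $2$ for large $n$, uniformly in $s$ and in $z$ on compact sets. So~\eqref{eq:ua} follows from~\eqref{eq:moment}. At a density point of the complement of $F_s\Omega$ we have $d(z)/r(z)\to\infty$ in probability, so~\eqref{eq:ub} follows from~\eqref{eq:bound} and~\eqref{eq:moment}.

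For~\eqref{eq:uc}, exhaust $\Omega_+$ up to a null set by compact sets $B$ on which the unstable direction is continuous and the following holds for some $c=c(B)>0$. The unstable arc of radius $c$ about each point of $B$ lies in the atom of that point, has curvature at most $1/c$, and carries a conditional density whose logarithm is $(1/c)$-Lipschitz.

Let $z\in F_sB$ be a density point of $F_sB$. Use the coordinate $(z'-z)/(r(z)e_s(z))$ around $z$, and fix $K$ and the window $Q$. As $n\to\infty$, the particles in $Q$ converge in total variation to a Poisson process of unit intensity. With probability tending to one, they all lie in $F_sB$.

Add to $\mathcal F_t$ the positions of the particles outside $Q$. For each particle inside, add the arc of its deformed unstable manifold in $Q$ that contains it. Given this information, the inside particles are independent on their arcs. With probability tending to one, every arc crosses $Q$ from left to right with slope $o(1)$, and the abscissa on it has uniform density up to a factor $1+o(1)$.

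We straighten the arcs as follows. Draw an independent second point on each arc, and move the particle vertically to the height of that point. The new heights have the same law as the old ones, and conditioning on them does not affect the abscissae. The displacements are $o(1)$. In contrast, the gaps between the heights, and between these and the top and bottom of $Q$, are bounded below in probability. So with probability tending to one the move causes no collision, whatever the abscissae, and it turns sliding along arcs into horizontal sliding. After a modification on an event of vanishing probability, the hypotheses of the Lemma hold exactly.

The straightening changes $\Rf(0)$ by $o(1)$ in probability. To see this, multiply the displacements by a complex parameter. With probability tending to one, the parameter can range over a disk of diverging radius without a collision and without halving $d(0)$. Then~\eqref{eq:bound} and Schwarz's lemma show that $R(0)$ changes by $o(1)$. So do the subtracted poles, since the distances from the particles to the origin and to the unit circle are bounded below in probability.

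By~\eqref{eq:moment} the expectations also change by $o(1)$. Returning to the original coordinate multiplies $\Rf$ by $(re_s)^{-2}=n\rho_s\bar e_s^{\,2}$. The left side of~\eqref{eq:uc} therefore has modulus at most $CK^{-1/2}+o(1)$, by~\eqref{eq:local}. As $K$ is arbitrary, \eqref{eq:uc} follows.

We can now finish the proof. Multiply~\eqref{eq:incr} by $\omega/n$, take expectations, and apply dominated convergence. On $F_s\Omega$ the measure $\rho_s\dd A$ is the image of $\mu$. On $\Omega_+$ we use
\[
\frac{\mathrm d}{\mathrm ds}\log|DF_s\,e^u|=\re\bigl(\partial v_s+\bar e_s^{\,2}\,\dbar v_s\bigr)\circ F_s ,
\]
where the first term again integrates to zero over $s$. By~\eqref{eq:uc}, this region contributes
\[
\kappa\,\E\omega\int_{\Omega_+}\log|Df^Te^u|\dd\mu+o(1)=\kappa\bar\chi T\,\E\omega+o(1).
\]
The complement of $\Omega$ contributes $o(1)$ by~\eqref{eq:ub}, and $\Omega_0$ is controlled by~\eqref{eq:speed} and~\eqref{eq:ua}. Thus, uniformly in $t$,
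\begin{multline}
\Bigl|\E\Bigl[\omega\Bigl(\frac{\Psi_{t+T}-\Psi_t}{nT}-\kappa\bar\chi\Bigr)\Bigr]\Bigr|\\
\le\frac CT\int_{\Omega_0}\log\|Df^T\|\dd\mu+o(1).
\label{eq:last}
\end{multline}

For fixed $n$, \eqref{eq:prod} and~\eqref{eq:incr} bound $|\Psi_{t+T}-\Psi_t|$ by a fixed integrable function of $f^tX$. The averages of these increments over $t=0,T,2T,\dots$ are therefore uniformly integrable, and by~\eqref{eq:growth} they converge in mean to $T\Lambda_n$. By the choice of $\omega$, the right side of~\eqref{eq:last} then bounds $\E|\Lambda_n/n-\kappa\bar\chi|$. Let $n\to\infty$ and then $T\to\infty$. The bound tends to $C\int_{\Omega_0}\chi\dd\mu=0$, which proves~\eqref{eq:main}.

The theorem also bears on the largest exponent. For $\theta\le1/2$ at most $p<n\theta$ exponents are positive, so $\lambda_1\ge\Lambda_n/(n\theta)$. Hence, for every $\varepsilon>0$,
\begin{equation}
\Pr\Bigl\{\lambda_1\ge\frac{1-\theta}{2}\,\bar\chi-\varepsilon\Bigr\}\longrightarrow1 .
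\label{eq:top}
\end{equation}
The upper limit in time of the growth rate of the largest eigenvalue of $\Sigma_t$ equals $\lambda_1$ almost surely~\cite{Morris}. With its limit read in this sense, the braiding exponent of Ref.~\cite{T05} is asymptotically at least $\bar\chi/4$. So whenever the Lyapunov exponent is positive on a set of positive area, enough random trajectories detect topological chaos with probability close to one, despite the cancellations in Burau matrices.

The constant $\kappa$ can be checked against the Teichm\"uller case. A cyclic cover of degree $N$ combines the parameters $\theta=k/N$, $0<k<N$, and the corresponding values of $\kappa$ add up to $(N^2-1)/(12N)$. This is the local term that a zero of order $N-1$ contributes to the formula of Ref.~\cite{EKZ}.

The total braiding exponent needs the same data as the original one. The matrices are unchanged, and their positive exponents can be found by repeated orthogonalization~\cite{Ben}. The quantity $8\Lambda_n/n$ is then a consistent estimator of the mean Lyapunov exponent that uses only the order and sense of the crossings, with no constant to calibrate. The theorem takes the long-time limit first and gives no rate in $n$. It requires a smooth velocity field, so point vortices must be regularized. It makes no claim that $\lambda_1$ alone is proportional to $\bar\chi$: the exact proportionality belongs to the sum.

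\begin{thebibliography}{99}
\bibitem{BAS} P.~L. Boyland, H. Aref, and M.~A. Stremler, J. Fluid Mech. \textbf{403}, 277 (2000).
\bibitem{GP} J.-M. Gambaudo and E.~E. P\'ecou, Ergodic Theory Dynam. Systems \textbf{19}, 627 (1999).
\bibitem{T05} J.-L. Thiffeault, Phys. Rev. Lett. \textbf{94}, 084502 (2005).
\bibitem{Kolev} B. Kolev, arXiv:math/0304105.
\bibitem{BB} G. Band and P. Boyland, Algebr. Geom. Topol. \textbf{7}, 1345 (2007).
\bibitem{T10} J.-L. Thiffeault, Chaos \textbf{20}, 017516 (2010).
\bibitem{BT} M. Budi\v{s}i\'c and J.-L. Thiffeault, Chaos \textbf{25}, 087407 (2015).
\bibitem{AM} M.~R.~R. Alves and M. Meiwes, arXiv:2112.11351.
\bibitem{Meiwes} M. Meiwes, arXiv:2308.06047.
\bibitem{GG} J.-M. Gambaudo and \'E. Ghys, Ergodic Theory Dynam. Systems \textbf{24}, 1591 (2004).
\bibitem{Kon} M. Kontsevich, in \emph{The Mathematical Beauty of Physics} (World Scientific, 1997), p.~318.
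\bibitem{Forni} G. Forni, Ann. of Math. \textbf{155}, 1 (2002).
\bibitem{EKZ} A. Eskin, M. Kontsevich, and A. Zorich, Publ. Math. IH\'ES \textbf{120}, 207 (2014).
\bibitem{Pesin} Ya.~B. Pesin, Russian Math. Surveys \textbf{32}(4), 55 (1977).
\bibitem{Os} V.~I. Oseledec, Trans. Moscow Math. Soc. \textbf{19}, 197 (1968).
\bibitem{DM} P. Deligne and G.~D. Mostow, Publ. Math. IH\'ES \textbf{63}, 5 (1986), \S2.
\bibitem{McM} C.~T. McMullen, Math. Ann. \textbf{355}, 893 (2013).
\bibitem{KK} A. Kokotov and D. Korotkin, Math. Phys. Anal. Geom. \textbf{7}, 47 (2004).
\bibitem{DFMS} L. Dixon, D. Friedan, E. Martinec, and S. Shenker, Nucl. Phys. B \textbf{282}, 13 (1987).
\bibitem{Zam} Al.~B. Zamolodchikov, Nucl. Phys. B \textbf{285}, 481 (1987).
\bibitem{Duren} P.~L. Duren, \emph{Univalent Functions} (Springer, 1983).
\bibitem{FP} J. Fr\"ohlich and C. Pfister, Commun. Math. Phys. \textbf{81}, 277 (1981).
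\bibitem{LS} F. Ledrappier and J.-M. Strelcyn, Ergodic Theory Dynam. Systems \textbf{2}, 203 (1982).
\bibitem{LY} F. Ledrappier and L.-S. Young, Ann. of Math. \textbf{122}, 509 (1985), \S\S3.1 and 6.1.
\bibitem{AB} L. Ahlfors and L. Bers, Ann. of Math. \textbf{72}, 385 (1960).
\bibitem{ES} C.~J. Earle and A. Schatz, J. Differential Geom. \textbf{4}, 169 (1970).
\bibitem{Morris} I.~D. Morris, J. Funct. Anal. \textbf{262}, 811 (2012).
\bibitem{Ben} G. Benettin, L. Galgani, A. Giorgilli, and J.-M. Strelcyn, Meccanica \textbf{15}, 9 (1980).
\end{thebibliography}

\end{document}
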